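\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\fdom}{FDOM}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{proofclaim}{\noindent\textit{Proof of claim.} }{\hfill$\lozenge$\medskip}

\title{The fractional domatic number beyond $5/2$:\\ values, complexity, and extremal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

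\begin{document}
\maketitle

\begin{abstract}
The fractional domatic number $\fdom(G)$ is the value of an optimal fractional packing of dominating sets in a graph $G$. Chuet, Demaret, La, and Pirot proved that it is at least $5/2$ for all but eight connected graphs of minimum degree at least $2$, and asked what happens above that value. We show that $5/2$ is a sharp threshold in two senses. Every rational number in $[5/2,3]$ is the fractional domatic number of a graph of minimum degree $2$. For every rational $r\in(5/2,3]$, deciding whether $\fdom(G)\ge r$ is NP-complete, whereas it is polynomial for $r\le 5/2$.
We also prove that planar graphs of minimum degree at least $2$ and girth at least $g$ satisfy $\fdom(G)\ge 3-6/g$. This establishes a conjecture of the same authors up to an additive $4$ in the girth.
Finally, for large $d$ we construct graphs of minimum degree $d$ with $\fdom(G)\le d/(\ln d-\ln\ln\ln d-4)$. Hence the weighted form of the Arnautov--Payan--Lov\'asz bound is optimal up to a triple logarithm.
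\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if it meets the closed neighbourhood $N[v]$ of every vertex $v$. The smallest size of such a set is the \emph{domination number} $\gamma(G)$, and the largest number of pairwise disjoint ones is the \emph{domatic number}. The linear relaxation of the latter is the \emph{fractional domatic number} $\fdom(G)$. It is the largest total weight that can be put on dominating sets so that each vertex lies in sets of total weight at most $1$. We use two equivalent descriptions of it, both of which can be found in~\cite{CDLP}.

\paragraph{Random dominating sets}
For $0<p\le 1$, one has $\fdom(G)\ge 1/p$ if and only if there is a random dominating set $\bD$ with $\pr{v\in\bD}\le p$ for every vertex $v$. By adding vertices at random, we may require that all these probabilities equal $p$.

\paragraph{Weighted domination}
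Given a non-zero function $w\colon V(G)\to\mathbb{R}_{\ge0}$, let $\gamma_w(G)$ be the least weight of a dominating set. By linear programming duality,
\begin{equation}\label{eq:dual}
\frac{1}{\fdom(G)}=\max_w\frac{\gamma_w(G)}{w(V(G))}.
\end{equation}
In particular $\fdom(G)\le\delta(G)+1$ and $\fdom(G)\le |V(G)|/\gamma(G)$. A lower bound on $\fdom$ is thus an upper bound on the domination number that holds for all vertex weights.

\subsection*{The threshold $5/2$}

A graph has $\fdom(G)=1$ if it has an isolated vertex, and $\fdom(G)\ge2$ otherwise. Gadouleau, Harms, Mertzios, and Zamaraev~\cite{GHMZ} characterised the graphs with $\fdom(G)=2$, and conjectured that the next value is $7/3$. This was confirmed by the following weighted version of a theorem of McCuaig and Shepherd~\cite{McSh}.

\begin{thm}[Chuet, Demaret, La, Pirot~\cite{CDLP}]\label{thm:CDLP}
With eight exceptions, every connected graph of minimum degree at least $2$ has $\fdom(G)\ge5/2$. One exception is $C_4$, with value $2$, and the other seven have value $7/3$.
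\end{thm}

So the parameter is completely understood below $5/2$, and much less was known above. The authors of~\cite{CDLP} found a sequence of values that decreases to $5/2$, and asked for the set of all values \cite[Problem~3]{CDLP}. Adapting a reduction of Kaplan and Shamir~\cite{KaSh}, they showed that deciding whether $\fdom(G)\ge3$ is NP-hard. They asked whether there is a sharp complexity threshold, which would then lie in $[5/2,3]$ \cite[Problem~6]{CDLP}. We answer both questions on the interval $[1,3]$, which contains the values of all graphs of minimum degree at most $2$.

\begin{thm}\label{thm:values}
A number $r\le3$ is the fractional domatic number of some graph if and only if $r\in\{1,2,7/3\}$ or $r$ is a rational number in $[5/2,3]$. Each such value other than $1$ is attained by a connected graph of minimum degree $2$.
\end{thm}

\begin{thm}\label{thm:threshold}
Let $r\le3$ be a fixed rational number. If $r\le5/2$, one can decide in polynomial time whether $\fdom(G)\ge r$. If $r>5/2$, this problem is NP-complete, even for graphs of minimum degree $2$.
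\end{thm}

Adding a universal vertex increases $\fdom$ by exactly $1$~\cite[Appendix~A]{CDLP}. So, for every integer $t\ge0$, every rational number in $(t+5/2,\,t+3]$ is both a value of $\fdom$ and an NP-complete threshold.

\subsection*{Extremal value of the fractional domatic number}

\paragraph{Planar graphs of large girth}
Let $\mathcal{P}_g$ be the class of planar graphs of minimum degree at least $2$ and girth at least $g$. It is conjectured in~\cite{CDLP} that a cycle minimises $\fdom$ over $\mathcal{P}_g$. Explicitly, girth at least $3k-1$ should force $\fdom(G)\ge\frac{3k+1}{k+1}=\fdom(C_{3k+1})$. The bound proved there is $\fdom(G)\ge3-1/k$ for girth at least $15k-14$, that is, roughly $3-15/g$. We obtain the optimal coefficient of $1/g$.

\begin{thm}\label{thm:planar}
For every $g\ge3$,
\[
3-\frac{6}{g}\;\le\;\inf_{G\in\mathcal{P}_g}\fdom(G)\;\le\;3-\frac{6}{g+4}.
\]
In particular, every $G\in\mathcal{P}_{3k+3}$ has $\fdom(G)\ge\frac{3k+1}{k+1}$.
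\end{thm}

Without weights, L\"owenstein and Rautenbach~\cite{LoRa} obtained the comparable bound $\gamma(G)\le(\frac13+\frac{2}{3g})|V(G)|$ with no planarity assumption. With weights, some assumption is needed, since there are graphs of minimum degree $2$ and arbitrarily large girth whose fractional domatic number is close to $5/2$~\cite{CDLP}.

\paragraph{Graphs of large minimum degree}
The bound $\gamma(G)\le\frac{1+\ln(d+1)}{d+1}|V(G)|$ for graphs of minimum degree $d$ is due to Arnautov~\cite{Arn}, Payan~\cite{Pay}, and Lov\'asz~\cite{Lov}. Its probabilistic proof also works with weights, and gives $\fdom(G)\ge d/(\ln d+1)$. Alon~\cite{Alon} showed that the leading term is best possible. His random construction and the explicit one in~\cite{CDLP} both give $\ln d-O(\ln\ln d)$ in the denominator. We reduce the error term to a triple logarithm.

\begin{thm}\label{thm:large}
For every large enough integer $d$, there is a bipartite graph $G$ of minimum degree $d$ such that
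\[
\fdom(G)\le\frac{d}{\ln d-\ln\ln\ln d-4}.
\]
\end{thm}

These results leave some gaps. We do not prove the planar conjecture in its exact form, we do not determine the second-order term for large $d$, and we do not describe all values above $3$. We return to these points in Section~\ref{sec:open}.

\subsection*{Outline and terminology}

All graphs are finite and simple. The \emph{cycle rank} $\rho(H)$ of a graph $H$ is the number of edges outside a maximal spanning forest. We write $\mad(G)$ for the largest average degree of a subgraph of $G$, and $[N]$ for $\{1,\dots,N\}$. Note that the fractional domatic number of a graph is the minimum over its components.

Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, Theorems~\ref{thm:values} and~\ref{thm:threshold} in Section~\ref{sec:two}, and Theorem~\ref{thm:planar} in Section~\ref{sec:planar}. These sections are independent of each other.

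\section{An upper bound on $\fdom$ using duality}\label{sec:large}

Throughout this section $d$ is large, and
\[
\ell\coloneqq\ln d,\qquad \lambda\coloneqq\ln\ell,\qquad \Lambda\coloneqq\ell-9\lambda,\qquad \xi_0\coloneqq\ell-\ln\lambda-4.
\]

The construction of~\cite{CDLP} consists of a set $A$ and, for each $d$-subset of $A$, a vertex joined to that subset. Such a vertex may spend its whole probability on dominating itself, and this is what saves a term of order $\ln\ln d$. We give these vertices a second task, which is to dominate a small set $C$. This task takes all but $O(\lambda/d)$ of their probability. We also give them a few common neighbours in $A$. Then they only need to dominate themselves during a rare event, so that the same probability cannot serve both tasks.

\begin{fact}\label{fact:miss}
Let $0\le\xi\le\ell$, $t\le d$, and $M\ge d^3$. Let $Y$ be a subset of an $M$-element set, with $|Y|\le\xi M/d+d$. A uniformly random $t$-subset misses $Y$ with probability at least $0.9\,e^{-t\xi/d}$.
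\end{fact}

\begin{proof}
The probability is at least $(1-(|Y|+d)/M)^t\ge(1-\xi/d-2/d^2)^t$. We conclude with the inequality $1-x\ge e^{-x-x^2}$, valid for $0\le x\le1/2$.
\end{proof}

\begin{lemma}\label{lem:F}
There is a bipartite graph $F$ with parts $B$ and $C$, of sizes $n$ and $m$, such that
\begin{enumerate}[label=(\roman*)]
\item $n/m\ge\ell^6$, and every vertex of $C$ has degree $d$;
\item for every $Y\subseteq B$ with $|Y|\le\Lambda n/d$, at least $m\ell^9/(3d)$ vertices of $C$ have no neighbour in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\coloneqq d^3$ and $n\coloneqq\lceil\ell^6\rceil m$. Join the vertices of $C$ to independent, uniformly random $d$-subsets of $B$. Fix $Y$ as in (ii). By Fact~\ref{fact:miss}, each vertex of $C$ has no neighbour in $Y$ with probability at least $0.9e^{-\Lambda}=0.9\ell^9/d$. By the Chernoff bound, $Y$ violates (ii) with probability at most $\exp(-m\ell^9/(9d))$. The number of sets $Y$ is at most $(ed/\ell)^{\ell n/d}\le\exp(2m\ell^8/d)$, so a union bound ends the proof.
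\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $A$ be a set of $N\coloneqq2d^3$ vertices, and let $h\coloneqq\lceil2d\lambda/\ell\rceil$. Consider every tuple $(S,(S_b)_{b\in B})$, where $S$ is an $h$-subset of $A$ and each $S_b$ is a $(d-h)$-subset of $A\setminus S$. For each such tuple, add a new copy of $F$, and join its vertex $b$ to $S\cup S_b$ for every $b\in B$. The resulting graph $G$ is bipartite and has minimum degree $d$.

Let $D$ be a dominating set of $G$. Define $\xi\coloneqq d\,|D\cap A|/N$. For each copy of $F$, define its \emph{cost}
\[
\kappa\coloneqq d\left(\frac{|D\cap B|}{n}+\frac{|D\cap C|}{\ell m}\right),
\]
and let $\bar\kappa$ be the average cost of a copy.

\begin{claim}\label{cl:always}
Every copy has $\kappa\ge\Lambda$.
\end{claim}

\begin{proofclaim}
This is clear if $|D\cap B|>\Lambda n/d$. Otherwise, $D$ contains the vertices of $C$ given by Lemma~\ref{lem:F}(ii), and so $\kappa\ge\ell^8/3$.
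\end{proofclaim}

\begin{claim}\label{cl:rare}
If $\xi\le\ell$, then $\bar\kappa\ge\Lambda+0.4\min\{de^{-\xi},\ell^2\}$.
\end{claim}

\begin{proofclaim}
Choose a copy uniformly at random, and let $\pi\coloneqq\pr{S\cap D=\emptyset}$. Condition on a set $S$ that misses $D$, and let $U\coloneqq\{b\in B:S_b\cap D=\emptyset\}$. The vertices of $B$ belong to $U$ independently, with a common probability $u$ that does not depend on $S$. By Fact~\ref{fact:miss}, we have $\pi\ge0.9e^{-h\xi/d}$ and $u\ge0.9e^{-(d-h)\xi/d}$. Hence
\begin{equation}\label{eq:piu}
\pi\ge0.8\,\ell^{-2},\qquad du\ge0.9\,\ell^2,\qquad \pi du\ge0.8\,de^{-\xi}.
\end{equation}

Let $\mu\coloneqq\min\{du,\ell^4\}$. By discarding vertices of $U$ independently at random, we obtain $U'\subseteq U$ that contains each vertex of $B$ independently with probability $\mu/d$. Let $z$ be the number of vertices of $C$ with more than $\ell^5$ neighbours in $U'$. The binomial tail bound gives $\esp{z}\le m(e\mu/\ell^5)^{\ell^5}\le m/d^2$. Each vertex of $U'$ is in $D$ or has a neighbour in $D\cap C$, so
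\[
|U'|\le|D\cap B|+\ell^5|D\cap C|+dz.
\]
Since $n/(\ell m)\ge\ell^5$, it follows that $\kappa\ge\frac dn(|U'|-dz)$. The conditional expectation of $\kappa$ is therefore at least $\mu-1$.

When $S$ meets $D$, we use Claim~\ref{cl:always}. Since $\Lambda\le\ell$ and $\mu\ge0.9\ell^2$, we get
\[
\bar\kappa\ge(1-\pi)\Lambda+\pi(\mu-1)\ge\Lambda+\pi\mu/2,
\]
and the claim follows from~\eqref{eq:piu}.
\end{proofclaim}

We next show that
\begin{equation}\label{eq:kappa}
\bar\kappa\ge\Lambda+10\lambda(1+\xi_0-\xi).
\end{equation}
If $\xi\ge\xi_0+1$, this follows from Claim~\ref{cl:always}. Otherwise $\xi\le\ell$, and we apply Claim~\ref{cl:rare}. On the one hand, $de^{-\xi}=e^4\lambda e^{\xi_0-\xi}\ge e^4\lambda(1+\xi_0-\xi)$, and $0.4e^4>10$. On the other hand, $0.4\ell^2\ge10\lambda(1+\ell)\ge10\lambda(1+\xi_0-\xi)$. This proves~\eqref{eq:kappa}.

The quantity $10\lambda\xi+\bar\kappa$ equals $w(D)$ for a weight function $w$ that does not depend on $D$, and whose total weight is $d(10\lambda+1+1/\ell)$. By~\eqref{eq:kappa}, every dominating set $D$ satisfies
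\[
w(D)\ge10\lambda\xi_0+\ell+\lambda\ge(10\lambda+1+1/\ell)\,\xi_0.
\]
By~\eqref{eq:dual}, $\fdom(G)\le d/\xi_0$.
\end{proof}

\section{The value of $\fdom$ for graphs of minimum degree $2$}\label{sec:two}

\subsection{Preliminary definitions and notations}

A \emph{signed graph} $\Sigma$ is a graph whose edges are declared positive or negative. We always assume that every vertex of $\Sigma$ is incident with a negative edge. Let $G(\Sigma)$ be the graph obtained from a clique on $V(\Sigma)$ as follows. For each negative edge $uv$, add a path of length $2$ from $u$ to $v$. For each positive edge $uv$, add a path of length $3$ from $u$ to $v$. The graph $G(\Sigma)$ is connected and has minimum degree $2$. These two kinds of paths are also the building blocks of the extremal examples in~\cite{CDLP}.

For $1/3\le p\le1/2$, a \emph{$p$-solution} of $\Sigma$ is a random set $\bX\subseteq V(\Sigma)$ such that $\pr{v\in\bX}=p$ for every vertex $v$, and
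\[
\pr{u,v\in\bX}\ge1-2p\ \text{ if $uv$ is positive},\qquad
\pr{u,v\in\bX}\le3p-1\ \text{ if $uv$ is negative}.
\]
Say that a set \emph{cuts} an edge if it contains exactly one of its ends. Equivalently, $\bX$ must cut each positive edge with probability at most $2(3p-1)$, and each negative edge with probability at least $2(1-2p)$.

\begin{lemma}\label{lem:signed}
For $1/3\le p\le1/2$, one has $\fdom(G(\Sigma))\ge1/p$ if and only if $\Sigma$ has a $p$-solution.
\end{lemma}

\begin{proof}
Let $\bD$ be a random dominating set that contains each vertex with probability $p$, and let $\bX\coloneqq\bD\cap V(\Sigma)$. For an edge $uv$ of $\Sigma$, write $q\coloneqq\pr{u,v\in\bX}$. If $uv$ is negative, the inner vertex of its path is in $\bD$ whenever $u,v\notin\bX$. Hence $1-2p+q\le p$. If $uv$ is positive, one of the two inner vertices of its path is in $\bD$ unless $u,v\in\bX$. Hence $1-q\le2p$. So $\bX$ is a $p$-solution.

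Conversely, let $\bX$ be a $p$-solution. For each negative edge with no end in $\bX$, add the inner vertex of its path. For each positive edge that does not have both ends in $\bX$, add one of the two inner vertices of its path, chosen uniformly at random. Each vertex is used with probability at most $p$, and all inner vertices are dominated. If $\bX\ne\emptyset$, then $\bX$ dominates the clique. If $\bX=\emptyset$, the inner vertices of the negative edges do.
\end{proof}

For the rest of the section we fix a rational number $r\in(5/2,3)$, and we set
\[
p\coloneqq1/r,\qquad\beta\coloneqq3-r\in(0,1/2).
\]
Let $N$ and $b$ be large even integers with $b/N=\beta$, and let $\tau\coloneqq p/N$. Then
\begin{equation}\label{eq:units}
p=N\tau,\qquad 3p-1=\beta p=b\tau,\qquad1-2p=(1-\beta)p=(N-b)\tau.
\end{equation}

Let $Q\subseteq\mathbb{F}_2^N$ be the group of vectors of even weight. Let $\Sigma_0$ be the signed graph on $Q$ in which two vectors form a positive edge if their Hamming distance is $b$, and a negative edge if it is $N-b$. For $i\in[N]$ and $s\in\{0,1\}$, the set $H_{i,s}\coloneqq\{x\in Q:x_i=s\}$ is a \emph{half-cube}.

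Consider the random set that equals each of the $2N$ half-cubes with probability $\tau$, and is empty with the remaining probability $1-2p$. It contains two vectors at distance $j$ with probability $(N-j)\tau$. By~\eqref{eq:units} it is a $p$-solution of $\Sigma_0$, which we call the \emph{canonical solution}.

\subsection{Technical tools}

We show that the canonical solution is optimal and unique. The use of eigenvalues of distance graphs of the cube to bound fractional cut problems is not new; see \v{S}\'amal~\cite{Sam}. Uniqueness will let us use $\Sigma_0$ in the same way as the long code is used in hardness proofs~\cite{BGS}.

For $S\subseteq[N]$, let $\chi_S(x)\coloneqq(-1)^{\sum_{i\in S}x_i}$. On $Q$ we have $\chi_S=\chi_{[N]\setminus S}$. Keeping one set from each complementary pair, always of size at most $N/2$, we obtain an orthonormal basis of $\mathbb{R}^Q$. Let $K(s)$ be the mean of $\chi_S(x)$ over the vectors $x$ of weight $b$, where $|S|=s$. Note that $K(0)=1$ and $K(1)=1-2\beta$. These are normalised Krawtchouk values. Finer estimates are known~\cite{BCIM}, but the following one suffices.

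\begin{lemma}\label{lem:kraw}
If $N$ is large enough in terms of $\beta$, then $|K(s)|<1-2\beta$ for all $2\le s\le N/2$.
\end{lemma}

\begin{proof}
Fix an integer $q$ with $(1-2\beta(1-\beta))^q<1-2\beta$. For each of the finitely many $s$ with $2\le s<q$, the value $K(s)$ tends to $(1-2\beta)^s<1-2\beta$ as $N\to\infty$.

Suppose that $q\le s\le N/2$. Choose $q$ disjoint pairs of coordinates, each with exactly one element in $S$. Consider the vectors $x$ of weight $b$ that take two different values on some pair. Swapping the two values on the first such pair is an involution that changes the sign of $\chi_S(x)$. Hence $|K(s)|$ is at most the probability that a random vector of weight $b$ is constant on each pair. This probability does not depend on $s$, and tends to $(1-2\beta(1-\beta))^q$.
\end{proof}

From now on, $N$ is a constant for which Lemma~\ref{lem:kraw} holds and $2\le b\le N-4$. For $X\subseteq Q$, let $e^+(X)$ and $e^-(X)$ be the proportions of positive and of negative edges of $\Sigma_0$ that $X$ cuts.

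\begin{lemma}\label{lem:poincare}
Every $X\subseteq Q$ satisfies $(1-\beta)\,e^+(X)\ge\beta\,e^-(X)$. Equality holds only if $X$ is empty, is equal to $Q$, or is a half-cube.
\end{lemma}

\begin{proof}
Write the indicator function of $X$ as $f=\sum_S\hat f(S)\chi_S$. A random positive edge is $\{x,x+z\}$, where $x$ is uniform in $Q$ and $z$ is a uniform vector of weight $b$. A random negative edge is $\{x,x+z+\mathbf1\}$, where $\mathbf1\in Q$ is the all-ones vector. By Parseval's identity,
\[
e^+(X)=2\sum_S\hat f(S)^2\bigl(1-K(|S|)\bigr),\qquad
e^-(X)=2\sum_S\hat f(S)^2\bigl(1-(-1)^{|S|}K(|S|)\bigr).
\]
Therefore $(1-\beta)e^+(X)-\beta e^-(X)=2\sum_S\hat f(S)^2c(|S|)$, where
\[
c(s)\coloneqq\begin{cases}(1-2\beta)(1-K(s))&\text{if $s$ is even,}\\ 1-2\beta-K(s)&\text{if $s$ is odd.}\end{cases}
\]
We have $c(0)=c(1)=0$, and $c(s)>0$ for $2\le s\le N/2$ by Lemma~\ref{lem:kraw}. This proves the inequality.

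In the case of equality, $f=a_0+\sum_ia_i\chi_{\{i\}}$. Since $N\ge6$, the sets of size at most $2$ give distinct basis elements. Comparing the coefficients of $\chi_{\{i,j\}}$ in $f^2=f$ yields $a_ia_j=0$ for all distinct $i,j\in[N]$. So $f$ depends on at most one coordinate.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $1/3\le p'<p$, then $\Sigma_0$ has no $p'$-solution. Moreover, every $p$-solution of $\Sigma_0$ has the same distribution as the canonical one.
\end{lemma}

\begin{proof}
Let $\bX$ be a $p'$-solution with $p'\le p$. By~\eqref{eq:units}, it cuts each positive edge with probability at most $2(3p'-1)\le2\beta p$. It cuts each negative edge with probability at least $2(1-2p')\ge2(1-\beta)p$. Thus
\[
\esp{(1-\beta)e^+(\bX)-\beta e^-(\bX)}\le0,
\]
and by Lemma~\ref{lem:poincare} all these inequalities are equalities. So $p'=p$, each positive edge is cut with probability exactly $2b\tau$, and $\bX$ is almost surely empty, equal to $Q$, or a half-cube.

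Let $\pi_{i,s}\coloneqq\pr{\bX=H_{i,s}}$. Considering the positive edges, we have $\sum_{i\in I}(\pi_{i,0}+\pi_{i,1})=2b\tau$ for every $b$-subset $I$ of $[N]$. Hence $\pi_{i,0}+\pi_{i,1}=2\tau$ for every $i$. For every $x\in Q$, we then have
\[
p=\pr{x\in\bX}=\pr{\bX=Q}+N\tau+\frac12\sum_{i=1}^N(\pi_{i,0}-\pi_{i,1})\chi_{\{i\}}(x).
\]
The functions $1,\chi_{\{1\}},\dots,\chi_{\{N\}}$ are linearly independent on $Q$. So $\pr{\bX=Q}=0$ and $\pi_{i,0}=\pi_{i,1}=\tau$ for every $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:values}}

The fractional domatic number is rational, and by Theorem~\ref{thm:CDLP} its only possible values below $5/2$ are $1$, $2$, and $7/3$. The graphs $K_1$, $C_4$, $C_7$, $C_5$, and $C_3$ have the values $1$, $2$, $7/3$, $5/2$, and $3$ respectively. For a rational number $r\in(5/2,3)$, the canonical solution and Lemma~\ref{lem:signed} give $\fdom(G(\Sigma_0))\ge r$. This graph has minimum degree $2$, so $\fdom(G(\Sigma_0))=1/p'$ for some $p'\in[1/3,p]$. By Lemmas~\ref{lem:signed} and~\ref{lem:rigid}, $p'=p$.\qed

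\subsection{Proof of Theorem~\ref{thm:threshold}}

For $r\le5/2$, Theorem~\ref{thm:CDLP} shows that it suffices to inspect the minimum degree and the components of bounded size. For every $r$, the problem is in NP, since a basic optimal solution of the linear program uses at most $|V(G)|$ dominating sets and has polynomial size. Hardness for $r=3$ and minimum degree $2$ is proved in~\cite[Appendix~A]{CDLP}. So we let $r\in(5/2,3)$, and keep the notation above.

We reduce from the problem of deciding whether a graph $J$ has fractional chromatic number $\chi_f(J)\le3$, which is NP-hard~\cite[Theorem~3.9.2]{ScUl}. Recall that $\chi_f(J)\le3$ if and only if $J$ has a random independent set that contains each vertex with probability exactly $1/3$. We construct a signed graph $\Sigma\supseteq\Sigma_0$ that has a $p$-solution if and only if $\chi_f(J)\le3$. By Lemma~\ref{lem:signed}, this is enough.

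\paragraph{The construction}
A \emph{label} is a vector $y=(y_4,\dots,y_N)\in\mathbb{F}_2^{N-3}$ of odd weight. For $s\in\{0,1\}$, an \emph{$s$-anchor} of $y$ is a vector $x\in\mathbb{F}_2^N$ with $x_1=x_2=x_3=s$ that differs from $y$ in exactly $b-1-s$ of the remaining coordinates. Since $b$ is even, all anchors lie in $Q$. To \emph{add a vertex with label $y$} means to create a new vertex $w$, and to add a positive edge $wx$ and a negative edge $w(x+\mathbf1)$ for every anchor $x$ of $y$.

Fix labels $y^0,\dots,y^L$ such that consecutive ones are at distance $b$, while $y^0$ and $y^L$ are at distance $N-b-2$. They exist because $N-b-2$ is even, and because any two coordinates can be flipped in two steps of length $b$, as $2\le b\le N-4$.

Start from $\Sigma_0$. For every $v\in V(J)$, add vertices $v^0,\dots,v^L$ with labels $y^0,\dots,y^L$, and the positive edges $v^jv^{j+1}$ for $0\le j<L$. For every edge $uv$ of $J$, add the negative edge $u^0v^L$. This defines $\Sigma$, whose size is linear in that of $J$.

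\paragraph{From a colouring to a solution}
Let $\bI$ be a random independent set of $J$ that contains each vertex with probability $1/3$. Independently, draw $\bX\cap Q$ as in the canonical solution. Let $\Omega_{i,s}$ be the event that $\bX\cap Q=H_{i,s}$, and let $Z_s\coloneqq\Omega_{1,s}\cup\Omega_{2,s}\cup\Omega_{3,s}$. We put $v^j$ in $\bX$ exactly when one of the following holds:
\begin{itemize}
\item $\Omega_{i,s}$ occurs for some $i\ge4$, with $s=y^j_i$;
\item $Z_1$ occurs and $v\in\bI$;
\item $Z_0$ occurs and $v\notin\bI$.
\end{itemize}
These events have probabilities $(N-3)\tau$, $\tau$, and $2\tau$, so $\pr{v^j\in\bX}=p$. If $x$ is an $s$-anchor of $y^j$, then
\[
\pr{v^j,x\in\bX}=\bigl(N-3-(b-1-s)+(2-s)\bigr)\tau=(N-b)\tau.
\]
Whenever $v^j\in\bX$, exactly one of $x$ and $x+\mathbf1$ is in $\bX$. Hence $\pr{v^j,x+\mathbf1\in\bX}=b\tau$. Next, $\pr{v^j,v^{j+1}\in\bX}=(N-3-b)\tau+3\tau=(N-b)\tau$. Finally, $y^0$ and $y^L$ agree in $b-1$ coordinates. So for an edge $uv$ of $J$,
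\[
\pr{u^0,v^L\in\bX}=(b-1)\tau+3\tau\,\pr{u,v\notin\bI}=b\tau.
\]
By~\eqref{eq:units}, $\bX$ is a $p$-solution of $\Sigma$.

\paragraph{From a solution to a colouring}
Let $\bX$ be any $p$-solution of $\Sigma$. By Lemma~\ref{lem:rigid}, $\bX\cap Q$ is distributed as the canonical solution. We define the events $\Omega_{i,s}$ and $Z_s$ as above. For a vertex $w$, let $E_w$ be the event that $w\in\bX$.

\begin{claim}\label{cl:pin}
Let $w$ be a vertex with label $y$. Up to null sets, $E_w\setminus(Z_0\cup Z_1)=\bigcup_{i\ge4}\Omega_{i,y_i}$. Moreover, $\pr{E_w\cap Z_0}=2\tau$ and $\pr{E_w\cap Z_1}=\tau$.
\end{claim}

\begin{proofclaim}
Let $R_s\coloneqq\pr{E_w\cap Z_s}/\tau$, and
\[
M\coloneqq\frac1\tau\sum_{i\ge4}\pr{E_w\cap\Omega_{i,y_i}},\qquad
M'\coloneqq\frac1\tau\sum_{i\ge4}\pr{E_w\cap\Omega_{i,1-y_i}}.
\]
Then $R_0+R_1+M+M'\le N$ and $M-M'\le N-3$. Let $\eta_s\coloneqq(b-1-s)/(N-3)$. Averaging the inequality $\pr{w,x\in\bX}\ge(N-b)\tau$ over the $s$-anchors $x$ of $y$ gives
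\begin{equation}\label{eq:anchor}
R_s+(1-\eta_s)M+\eta_sM'\ge N-b.
\end{equation}
Let $\eta\coloneqq\eta_0+\eta_1=(2b-3)/(N-3)$, so that $\eta<1$. Summing~\eqref{eq:anchor} over both values of $s$, we obtain
\[
2(N-b)\le(R_0+R_1+M+M')+(1-\eta)(M-M')\le N+(1-\eta)(N-3)=2(N-b).
\]
Equality holds throughout. Hence $M=N-3$, $M'=0$, and $R_0+R_1=3$, which accounts for the whole probability $N\tau$ of $E_w$. Now~\eqref{eq:anchor} reads $R_s\ge2-s$, so $R_0=2$ and $R_1=1$.
\end{proofclaim}

Let $v\in V(J)$ and $0\le j<L$. By Claim~\ref{cl:pin}, the part of $E_{v^j}\cap E_{v^{j+1}}$ outside $Z_0\cup Z_1$ has probability $(N-3-b)\tau$. The edge $v^jv^{j+1}$ is positive, so the part inside $Z_0\cup Z_1$ has probability at least $3\tau$. Hence $E_{v^j}$ and $E_{v^{j+1}}$ coincide almost surely on $Z_0\cup Z_1$. The same is then true of $E_{v^0}$ and $E_{v^L}$.

Let $uv\in E(J)$. The part of $E_{u^0}\cap E_{v^L}$ outside $Z_0\cup Z_1$ has probability $(b-1)\tau$. The part inside $Z_0$ has probability at least $2\tau+2\tau-3\tau=\tau$. The edge $u^0v^L$ is negative, so the total is at most $b\tau$, and the part inside $Z_1$ is null.

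Conditionally on $Z_1$, the set $\{v\in V(J):v^0\in\bX\}$ is therefore almost surely independent. It contains each vertex with probability $1/3$, so $\chi_f(J)\le3$.\qed

\section{Sparse graphs of large girth}\label{sec:planar}

The bound of~\cite{CDLP} for planar graphs is obtained by removing long paths one at a time. We proceed globally instead. We colour a spanning tree by depth modulo $3$, and pay for each edge outside the tree at one of its ends. Kruskal's algorithm lets us place these payments on light vertices.

\begin{thm}\label{thm:rank}
Let $G$ be a graph of minimum degree at least $2$, and let $\eps>0$. Suppose that every subgraph $H$ of $G$ that contains a cycle satisfies $\rho(H)+1\le\eps|V(H)|$. Then $\fdom(G)\ge3/(1+\eps)$.
\end{thm}

\begin{proof}
We may assume that $G$ is connected. Let $w$ be a weight function, and order the vertices so that $w(v_1)\ge\dots\ge w(v_n)$. Let $G_i\coloneqq G[\{v_1,\dots,v_i\}]$. Construct a spanning tree $T$ greedily, by examining the edges in the order of their later end. Then $T$ contains a maximal spanning forest of each $G_i$, so exactly $\rho(G_i)$ edges of $G_i$ lie outside $T$.

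Root $T$ at $v_n$, and give each vertex $v$ the colour $\varphi(v)\in\mathbb{Z}_3$ equal to its depth modulo $3$. We then hand out extra colours. The root receives the colour $-1$. For each edge $ab\notin E(T)$, where $b$ is the later end, $b$ receives the colour
\[
\begin{cases}\varphi(b)+1&\text{if }\varphi(b)=\varphi(a)+1,\\ \varphi(a)+1&\text{otherwise.}\end{cases}
\]
In each of the three cases $\varphi(b)-\varphi(a)\in\{0,1,2\}$, the colour $\varphi(a)+1$ and the colour $\varphi(b)+1$ now both appear on $\{a,b\}$.

For every vertex $v$, the colours $\varphi(v)$ and $\varphi(v)-1$ appear on $N[v]$. If $v$ has a child, then $\varphi(v)+1$ appears as well. Otherwise $v$ is incident with an edge outside $T$, since it has degree at least $2$, and again $\varphi(v)+1$ appears. So the three colour classes $D_0,D_1,D_2$ are dominating sets.

Let $t_j$ be the number of extra colours handed to $v_j$. The sum $t_1+\dots+t_i$ equals $\rho(G_i)$ if $i<n$, and $\rho(G)+1$ if $i=n$. In both cases it is at most $\eps i$. Since the weights are non-increasing, summation by parts gives $\sum_jt_jw(v_j)\le\eps\,w(V(G))$. Therefore
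\[
3\gamma_w(G)\le w(D_0)+w(D_1)+w(D_2)\le(1+\eps)\,w(V(G)),
\]
and we conclude with~\eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $G\in\mathcal{P}_g$, and let $H$ be a subgraph of $G$ that contains a cycle. A plane embedding of $H$ has $f=\rho(H)+1$ faces, and the boundary of each of them contains a cycle. Hence $gf\le2|E(H)|\le2(|V(H)|+f-2)$, and so $f\le2|V(H)|/(g-2)$. Theorem~\ref{thm:rank} with $\eps=2/(g-2)$ yields $\fdom(G)\ge3-6/g$. For $g=3k+3$, this equals $\frac{3k+1}{k+1}$.

For the upper bound, choose $k$ with $3k-1\le g\le3k+1$. Then $C_{3k+1}\in\mathcal{P}_g$ has domination number $k+1$, so $\fdom(C_{3k+1})\le3-\frac{2}{k+1}\le3-\frac{6}{g+4}$.
\end{proof}

Theorem~\ref{thm:rank} also applies beyond planar graphs. The next bound is attained by every cycle of length $1$ modulo $3$.

\begin{cor}\label{cor:mad}
Every graph $G$ of minimum degree at least $2$ and girth $g$ satisfies
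\[
\fdom(G)\ge\frac{6}{\mad(G)+4/g}.
\]
\end{cor}

\begin{proof}
Let $H$ be a subgraph of $G$ that contains a cycle. Deleting acyclic components does not change $\rho(H)$, so we may assume that each of the $c$ components of $H$ contains a cycle. Then $1\le c\le|V(H)|/g$, and
\[
\rho(H)+1\le|E(H)|-|V(H)|+2c\le\left(\frac{\mad(G)}2-1+\frac2g\right)|V(H)|.
\]
The result follows from Theorem~\ref{thm:rank}.
\end{proof}

\section{Open problems}\label{sec:open}

Let $f(d)$ be the infimum of $\fdom(G)$ over the graphs of minimum degree $d$. By Theorem~\ref{thm:large} and the classical bound, for large $d$ we have
\[
\ln d-\ln\ln\ln d-4\;\le\;\frac{d}{f(d)}\;\le\;\ln d+1.
\]

\begin{problem}
Is $d/f(d)=\ln d-\ln\ln\ln d+O(1)$?
\end{problem}

For $d=3$, the natural target is a weighted version of Reed's bound $\gamma(G)\le3|V(G)|/8$~\cite{Reed}.

\begin{problem}
Is $f(3)=8/3$?
\end{problem}

Theorems~\ref{thm:values} and~\ref{thm:threshold} do not cover the interval $(3,7/2)$. Adding a universal vertex does not reach it, because there is only one value strictly between $2$ and $5/2$.

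\begin{problem}
Is every rational number in $(3,7/2)$ the fractional domatic number of a graph, and an NP-complete threshold?
\end{problem}

Finally, the proof of Theorem~\ref{thm:rank} pays for every edge outside the spanning tree, although many of these edges may need no payment. Exploiting this could close the remaining gap in the conjecture of~\cite{CDLP}.

\begin{problem}
Can the girth $3k+3$ in Theorem~\ref{thm:planar} be lowered to $3k-1$?
\end{problem}

\end{document}
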